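\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\osp{\mathfrak{osp}}
\def\CC{\mathbb C}
\def\Cl{\mathrm{Cl}}
\def\TT{\mathbf T}
\def\WW{\widetilde{\mathcal W}}
\def\sd{\mathbin{\triangle}}
\newcommand{\sbr}[2]{[\![#1,#2]\!]}

\begin{document}

\title[Generalized Bannai-Ito algebras of arbitrary rank]
{Defining relations for generalized Bannai-Ito algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the grade involution of $\osp(1,2)$ is a product of $n$ supplementary involutions, each subset of $\{1,\dots,n\}$ yields a centralizing element. We find all the universal relations between these elements, for every $n$. For $n=3$, four relations must be added to those of Genest, Lapointe and Vinet. The same relations give presentations and tableau bases of three full centralizers: the Dunkl total angular momentum algebra of any real reflection group, the diagonal centralizer in $\osp(1,2)^{\otimes n}$, and the hyperoctahedral Bannai-Ito algebra of any rank.
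\end{abstract}

\maketitle

\section{Introduction}

The Bannai-Ito algebra has generators $K_{ij}=K_{ji}$ and relations
\begin{equation}
\{K_{ij},K_{jk}\}=K_{ik}+\omega_{ik},\qquad \{i,j,k\}=\{1,2,3\},
\end{equation}
where the $\omega_{ik}$ are central. It arose in the theory of orthogonal polynomials \cite{TVZ} and governs the Racah problem of $\osp(1,2)$ \cite{GVZ}.

Genest, Lapointe and Vinet \cite{GLV} freed this algebra from the setting of tensor products. Given a suitable factorization $P=P_1\cdots P_n$ of the grade involution of $\osp(1,2)$, they attach a centralizing element $C_S$ to each $S\subseteq[n]=\{1,\dots,n\}$. Their main theorem concerns $n=3$ and states that
\begin{equation}\label{glv}
\begin{gathered}
\{C_{ij},C_{jk}\}=C_{ik}+\{C_j,C_{123}\}+\{C_i,C_k\},\\
[C_{12},C_3]+[C_{23},C_1]+[C_{13},C_2]=0 .
\end{gathered}
\end{equation}

In higher rank, relations have been found in particular realizations. Anticommutation relations were obtained for the $\mathbb Z_2^n$ Dirac-Dunkl operator in \cite{DGV} and for the $n$-fold coproduct in \cite{CVZ}. For an arbitrary reflection group, the symmetries of the Dirac-Dunkl operator and several families of relations were given in \cite{DOV}. Oste \cite{Os} determined generators of the full supercentralizer, now called the Dunkl total angular momentum algebra, along with further relations.

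What has been missing is completeness. The lack of a presentation of the total angular momentum algebra is pointed out in \cite{DLO}. The best result that we know is due to Calvert, De Martino and Oste \cite{CDO}, who present the even subalgebra in the undeformed case for $n=4,5$. For $\mathfrak{sl}_2$ in place of $\osp(1,2)$, see \cite{FH,CGPV}.

We prove here that, for all $n$,
\begin{equation}\label{main}
\sum_{X\subseteq I}(-1)^{|X|}\,C_{S\sd X}\,C_{T\sd X}=0,
\qquad S,T,I\subseteq[n],\quad |I|=3,
\end{equation}
where $\sd$ is the symmetric difference. We also prove that nothing else holds universally, apart from $C_\emptyset=-\frac12$ and the centrality of $C_{[n]}$. We then turn to the three types of realization considered in \cite{GLV}. In each of them, for every $n$ and all values of the parameters, the full centralizer is presented by \eqref{main} together with the values of $C_\emptyset$ and the $C_i$ and the action of a finite group.

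Section~\ref{sec2} recasts the hypotheses on the involutions in terms of the hypercube. The main theorem and its first consequences are in Section~\ref{sec3}. Realizations with Clifford algebras are treated in Section~\ref{sec4}. From them we deduce the case of the coproduct in Section~\ref{sec5} and the hyperoctahedral case in Section~\ref{sec6}. After a brief conclusion, the Appendix proves the completeness part of the main theorem.

\section{$\osp(1,2)$, involutions and the hypercube}\label{sec2}

Let $H$ be the enveloping algebra of $\osp(1,2)$ with the grade involution adjoined. It has generators $A_0,A_\pm,P$ and relations
\begin{equation}
[A_0,A_\pm]=\pm A_\pm,\qquad \{A_+,A_-\}=2A_0,\qquad P^2=1,\qquad \{P,A_\pm\}=0 .
\end{equation}
The elements $B_\pm=A_\pm^2$ satisfy $[B_\pm,A_\mp]=\mp2A_\pm$, and the Casimir element $\Gamma=\frac12([A_-,A_+]-1)P$ is central in $H$.

Let $\mathcal U_n$ be the algebra generated by $H$ and commuting involutions $P_1,\dots,P_n$, subject only to the hypotheses of \cite{GLV}:
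\begin{equation}\label{hyp}
P=P_1\cdots P_n,\qquad [P_i,A_0]=[P_i,B_\pm]=0,\qquad
\bigl[P_i,[P_j,A_\pm]\bigr]=0\quad(i\neq j).
\end{equation}
A \emph{realization} is a homomorphism from $\mathcal U_n$ to another algebra.

Let $V=\{\pm1\}^n$, with Hamming distance $d$. Write $v^S=\prod_{i\in S}v_i$ and $V_\pm=\{v: v^{[n]}=\pm1\}$. The elements $E_v=\prod_i\frac12(1+v_iP_i)$ are orthogonal idempotents with sum $1$, and
\[
P_S=\prod_{i\in S}P_i=\sum_{v\in V} v^SE_v .
\]

\begin{lemma}\label{cube}
We have $E_uA_\pm E_v=0$ unless $d(u,v)=1$, and $E_uHE_v=0$ if $d(u,v)\geq3$.
\end{lemma}
\begin{proof}
Note that
\begin{equation}\label{edge}
E_u\bigl[P_i,[P_j,A_\pm]\bigr]E_v=(u_i-v_i)(u_j-v_j)\,E_uA_\pm E_v .
\end{equation}
Hence $E_uA_\pm E_v=0$ if $d(u,v)\geq2$. The case $u=v$ is excluded by $\{P,A_\pm\}=0$. By the Poincar\'e-Birkhoff-Witt theorem, $H$ is spanned by products $zq$, where $z$ is a monomial in $A_0,B_\pm,P$ and $q\in\{1,A_+,A_-,A_+A_-\}$. As $z$ commutes with $E_u$, the second claim follows from the first.
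\end{proof}

Conversely, \eqref{edge} shows that the first claim of the lemma implies the last condition in \eqref{hyp}.

\section{Centralizing elements and their relations}\label{sec3}

For $f$ commuting with $A_0$, $B_\pm$ and $P$, put
\begin{equation}
C(f)=\tfrac14\bigl\{A_-,[A_+,f]\bigr\}-\tfrac12f=-\tfrac14\bigl\{A_+,[A_-,f]\bigr\}-\tfrac12f .
\end{equation}
This element commutes with $H$ \cite{GLV,Os}. Indeed, the first expression gives $[A_-,C(f)]=\frac14[B_-,[A_+,f]]-\frac12[A_-,f]=0$, and the second one gives $[A_+,C(f)]=0$. The elements of \cite{GLV} are $C_S=C(P_S)$. They satisfy
\begin{equation}\label{triv}
C_\emptyset=-\tfrac12,\qquad [C_{[n]},C_S]=0,
\end{equation}
since $C_{[n]}=\Gamma$. The \emph{generalized Bannai-Ito algebra} $\mathcal G_n$ is the subalgebra of $\mathcal U_n$ that they generate.

\begin{lemma}\label{fourier}
Let $C_S$, $S\subseteq[n]$, be elements of any algebra, and define $c_v$, $v\in V$, by $C_S=\sum_vv^Sc_v$. Then \eqref{main} is equivalent to
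\begin{equation}\label{far}
c_uc_v=0\qquad\text{whenever } d(u,v)\geq3 .
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{main} equals
\begin{equation}\label{ft}
\sum_{u,v}u^Sv^T\prod_{i\in I}(1-u_iv_i)\,c_uc_v .
\end{equation}
By Fourier inversion, this vanishes for all $S,T$ exactly when $c_uc_v=0$ for all $u,v$ that differ in every coordinate of $I$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thmA}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] The elements $C_S$ satisfy \eqref{main}.
\item[(b)] The relations \eqref{main} and \eqref{triv} are defining relations for $\mathcal G_n$. In other words, a noncommutative polynomial in the $C_S$ vanishes in every realization if and only if it lies in the ideal that they generate. Moreover, $\mathcal G_n$ is a free $\CC[\Gamma]$-module.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of (a)]
Here $c_v=C(E_v)$ lies in the span of $HE_vH$. So $c_uc_v$ lies in the span of $HE_uHE_vH$, which is zero for $d(u,v)\geq3$ by Lemma~\ref{cube}. Apply Lemma~\ref{fourier}.
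\end{proof}

Part (b) is proved in the Appendix. The next corollary extends the relations of \cite{DGV,CVZ} to all realizations, including those in which the $C_i$ are not central.

\begin{corollary}
For all $S,T\subseteq[n]$,
\begin{equation}
\{C_S,C_T\}=C_{S\sd T}+\{C_{S\cap T},C_{S\cup T}\}+\{C_{S\setminus T},C_{T\setminus S}\}.
\end{equation}
\end{corollary}
\begin{proof}
The sets $I_1=S\cap T$, $I_2=S\setminus T$ and $I_3=T\setminus S$ are disjoint. Therefore \eqref{far} gives
\[
\sum_{u,v}v^{S\sd T}\prod_{r=1}^3\bigl(1-u^{I_r}v^{I_r}\bigr)c_uc_v=0 .
\]
Expand the product and use $C_\emptyset=-\frac12$.
\end{proof}

\begin{corollary}
For $n=3$, a set of defining relations consists of \eqref{triv}, \eqref{glv} and
\begin{gather}
C_{12}^2+C_{13}^2+C_{23}^2=\Gamma^2+C_1^2+C_2^2+C_3^2-\tfrac14,\label{cas}\\
[C_i,C_{ik}]+[C_j,C_{jk}]=0,\qquad\{i,j,k\}=\{1,2,3\}.\label{com}
\end{gather}
Neither \eqref{cas} nor the family \eqref{com} follows from the other relations.
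\end{corollary}
\begin{proof}
Up to sign, the relation \eqref{main} depends only on $J=S\sd T$. In the presence of \eqref{triv}, it is \eqref{cas} for $|J|=0$, \eqref{com} for $|J|=1$, and \eqref{glv} for $|J|\geq2$.

Setting $C_S=0$ for all $S\neq\emptyset$ violates only \eqref{cas}. Next, by \eqref{ft}, the relation attached to $J$ reads $\sum_uu^Jc_uc_{-u}=0$. Take anticommuting involutions $\sigma,\tau$ and set
\[
c_{+++}=c_{+--}=\sigma,\qquad c_{---}=-c_{-++}=\tau,\qquad c_{-+-}=-2\sigma-\tfrac12,
\]
the other $c_v$ being zero. Then $C_\emptyset=C_{123}=-\frac12$, and the relation fails exactly for $J=\{2\}$ and $J=\{3\}$.
\end{proof}

The relation \eqref{cas} is familiar in particular realizations; for $B_3$ it appears in \cite{GLV}.

\begin{remark}
For $n\geq2$, $\mathcal G_n$ is strictly smaller than the centralizer of $H$ in $\mathcal U_n$; see Proposition~\ref{bigger}. In the realizations below, by contrast, the centralizing elements and a finite group generate the whole centralizer.
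\end{remark}

\section{Realizations with Clifford algebras}\label{sec4}

Let $W\subset O(n,\mathbb R)$ be a finite reflection group, possibly trivial, and choose a unit root $\alpha_s$ for each reflection $s\in W$. Let $\Bbbk$ be a commutative $\CC$-algebra, and let $\kappa_s\in\Bbbk$ be constant on conjugacy classes. The rational Cherednik algebra $\mathcal H$ is generated over $\Bbbk$ by $W$, commuting coordinates $x_i$ and commuting Dunkl operators $D_i$. Both families transform as vectors under $W$, and
\begin{equation}\label{cher}
[D_i,x_j]=\delta_{ij}+2\sum_s\kappa_s\,\alpha_{s,i}\,\alpha_{s,j}\,s .
\end{equation}
For the filtration by the degree in $x$ and $D$, one has $\operatorname{gr}\mathcal H=\Bbbk[x,\xi]\rtimes W$, where $\xi_i$ is the symbol of $D_i$ \cite[Theorem 1.3]{EG}.

Let $\Cl$ be the Clifford algebra with $\{e_i,e_j\}=2\delta_{ij}$. Write $e_S$ for the increasing product of the $e_i$, $i\in S$, and $e(\alpha)=\sum\alpha_ie_i$. Give $\mathcal A=\mathcal H\otimes\Cl$ the parity coming from $\Cl$, and let $\sbr{\cdot}{\cdot}$ denote the supercommutator. The elements
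\[
A_+=\sum_i x_ie_i,\qquad A_-=\sum_i D_ie_i
\]
realize $\osp(1,2)$. The operators $B_+=\sum x_i^2$, $B_-=\sum D_i^2$ and $A_0=\frac12\sum\{x_i,D_i\}$ commute with $W$ and $\Cl$, and
\begin{equation}\label{sl2}
[A_0,x_i]=x_i,\qquad[A_0,D_i]=-D_i,\qquad[B_+,D_i]=-2x_i;
\end{equation}
see for instance \cite{DOV}. The \emph{total angular momentum algebra} $\mathcal O$ is the supercentralizer of $A_\pm$ in $\mathcal A$.

The odd involutions $\tilde s=s\,e(\alpha_s)$ lie in $\mathcal O$. A product of them is determined up to sign by its image $w\in W$. We fix one such product $\tilde w$ for each $w$. The $\tilde w$ form a basis of a twisted group algebra $\WW$.

Following \cite{DOV,Os}, put
\[
O(\omega)=\tfrac14\sbr{A_-}{\sbr{A_+}{\omega}}-\tfrac12\omega\quad(\omega\in\Cl),\qquad O_S=O(e_S).
\]
From \eqref{cher}, and because $\tilde s$ supercommutes with $A_\pm$,
\begin{equation}\label{lin}
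O_\emptyset=-\tfrac12,\qquad O_i=\sum_s\kappa_s\alpha_{s,i}\,\tilde s,\qquad
\tilde s\,O(\omega)=O\bigl(e(\alpha_s)\,\omega\, e(\alpha_s)\bigr)\,\tilde s .
\end{equation}
Although $W$ need not contain the coordinate reflections, Theorem~\ref{thmA} still applies.

\begin{proposition}
The $O_S$ lie in $\mathcal O$. For all $\omega,\omega'\in\Cl$ and $|I|=3$,
\begin{equation}\label{mainO}
\sum_{X\subseteq I}(-1)^{|X|}\,O(\omega e_X)\,O(e_X^{-1}\omega')=0 .
\end{equation}
\end{proposition}
\begin{proof}
Adjoin odd elements $g_1,\dots,g_n$ with $\{g_i,g_j\}=-2\delta_{ij}$ that supercommute with $\mathcal A$. The $P_i=e_ig_i$ are commuting involutions. Each $P_i$ anticommutes with $e_i$ and commutes with $\mathcal H$ and the other $e_j$. So we have a realization of $\mathcal U_n$.

Write $P_S=e_Sg_S$, where $g_S$ is a signed monomial in the $g_i$. Then $C_S=O_Sg_S$, whence $O_S\in\mathcal O$. Define signs by $e_Se_T=\varepsilon(S,T)e_{S\sd T}$. Since $O_S$ has the parity of $e_S$, comparison with $P_SP_T=P_{S\sd T}$ gives
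\[
C_SC_T=\varepsilon(S,T)\,O_SO_T\,g_{S\sd T}.
\]
It follows that
\[
C_{S\sd X}C_{T\sd X}=\varepsilon(S,T)\,O(e_Se_X)\,O(e_X^{-1}e_T)\,g_{S\sd T}.
\]
Thus \eqref{main} gives \eqref{mainO} for $\omega=e_S$ and $\omega'=e_T$.
\end{proof}

By a \emph{tableau} we mean a sequence $\TT=(T_1,\dots,T_k)$, $k\geq0$, of subsets of $[n]$ such that
\begin{itemize}
\item $|T_1|\geq2$ and $|T_2|=\dots=|T_k|=2$;
\item the smallest elements of the $T_r$ weakly increase with $r$, and so do the second smallest.
\end{itemize}
For $k\geq 1$, these are the lists of columns of the semistandard tableaux of shape $(k,k,1^j)$. Put $O_\TT=O_{T_1}\cdots O_{T_k}$ and $C_\TT=C_{T_1}\cdots C_{T_k}$.

\begin{lemma}\label{straight}
Let $\bar O$ be a linear map from $\Cl$ to a $\CC$-algebra that satisfies \eqref{mainO}, with $\bar O_S=0$ for $|S|\leq1$. Then any product of $k$ elements $\bar O_S$ is a linear combination of the $\bar O_\TT$, where $\TT$ has $k$ columns. The same holds for elements $\bar C_S$ that satisfy \eqref{main} and vanish for $|S|\leq1$.
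\end{lemma}
\begin{proof}
Fix $\omega$ and set $p(T)=\bar O(\omega e_T^{-1})\bar O(e_T)$. By \eqref{mainO}, the third differences $\sum_{X\subseteq I}(-1)^{|X|}p(T\sd X)$ vanish. So $p$ is a polynomial of degree at most $2$ in the indicator vector of $T$. Since $p(T)=0$ for $|T|\leq1$,
\begin{equation}\label{pair}
p(T)=\sum_{J\subseteq T,\ |J|=2}p(J).
\end{equation}
Applying \eqref{pair} to consecutive factors, from right to left, we reduce to products in which every factor after the first has two indices.

Now let $L\subseteq[n]$ and $l\in[n]$. For $\omega=e_L$ we have $p(L)=0$. For $\omega=e_Le_l$ we have $p(L)=p(L\sd\{l\})=0$, and we take the difference. By \eqref{pair}, these equations read
\begin{equation}\label{garnir}
\sum_{J\subseteq L,\ |J|=2}\bar O(e_Le_J^{-1})\,\bar O(e_J)=0,\qquad
\sum_{j\in L\setminus\{l\}}\bar O(e_Le_j)\,\bar O(e_je_l)=0 .
\end{equation}
Identify $\Cl$ with $\Lambda=\Lambda(\CC^n)$ through the basis $e_S$. Then \eqref{garnir} says that the product map on $\Lambda^m\otimes\Lambda^2$ kills the images of $\Lambda^{m+2}$ and $\Lambda^{m+1}\otimes\Lambda^1$ under comultiplication followed by multiplication. Consider the quotient of $\Lambda^m\otimes(\Lambda^2)^{\otimes(k-1)}$, $m\geq2$, by these images, taken for each pair of adjacent factors. By the standard basis theorem for Schur modules \cite[Theorem II.2.16]{ABW}, it has the semistandard tableaux as a basis. This proves the first claim.

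For the second, put $\bar O_S=\bar C_S\otimes e_S$ in the ordinary tensor product with $\Cl$. Then
\[
\bar O(e_Se_X)\,\bar O(e_X^{-1}e_T)=\bar C_{S\sd X}\bar C_{T\sd X}\otimes e_Se_T,
\]
so \eqref{mainO} holds. Apply the first claim and compare coefficients in $\Cl$.
\end{proof}

\begin{theorem}\label{thmB}
For all $n$, $W$ and $\kappa$, the elements $O_\TT\tilde w$ form a $\Bbbk$-basis of $\mathcal O$. The algebra $\mathcal O$ is generated by $\WW$ and the $O_S$. The multiplication table of $\WW$, together with \eqref{lin} and \eqref{mainO}, is a set of defining relations.
\end{theorem}
\begin{proof}
As in the $\mathfrak{sl}_2$ case \cite{FH,CDO}, we pass to symbols. We have
\[
\operatorname{gr}\mathcal A=\bigoplus_w\bigl(\Bbbk[x,\xi]\otimes\Cl\bigr)\tilde w .
\]
Under the identification $\Cl=\Lambda$, the operator $\sbr{e_i}{\cdot}$ is twice the contraction $\iota_i$. Put $\iota_x=\sum x_i\iota_i$ and $\iota_\xi=\sum\xi_i\iota_i$. Let $\mathcal Y\subset\CC[x,\xi]\otimes\Lambda$ be the common kernel of
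\[
\iota_x,\qquad\iota_\xi,\qquad\sum_i x_i\partial_{\xi_i},\qquad\sum_i(x_i\partial_{x_i}-\xi_i\partial_{\xi_i}).
\]
Let $a\in\mathcal O$ have definite parity and symbol $\sum\phi_w\tilde w$. The top degree parts of $\sbr{A_\pm}{a}=0$ give $\iota_x\phi_w=\iota_\xi\phi_w=0$. By \eqref{sl2}, the equations $[B_+,a]=[A_0,a]=0$ give the other two conditions. Hence $\phi_w\in\Bbbk\otimes\mathcal Y$.

We now use $(\mathfrak{gl}(2|1),\mathfrak{gl}_n)$ Howe duality \cite{CW}. It states that
\[
\CC[x,\xi]\otimes\Lambda=\bigoplus_\lambda L_\lambda\otimes\mathbb S_\lambda(\CC^n),
\]
summed over the partitions with at most $n$ parts and $\lambda_3\leq1$. Here $\mathbb S_\lambda$ is the Schur functor, and $L_\lambda$ is irreducible with highest weight $(\lambda_1,\lambda_2\,|\,\lambda_3+\lambda_4+\cdots)$. The first three operators defining $\mathcal Y$ are the raising operators of $\mathfrak{gl}(2|1)$, and the fourth imposes $\lambda_1=\lambda_2$. So $\mathcal Y$ consists of the constants and of one copy of $\mathbb S_{(k,k,1^j)}(\CC^n)$ in degree $(k,k,j)$, for each $k\geq1$ and $j\geq0$. The dimension of this copy is the number of tableaux of that shape.

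For $T=\{t_1<t_2<\cdots\}$ with $|T|\geq2$, the symbol of $O_T$ is $\iota_\xi\iota_xe_T$. In the lexicographic order $x_1>\dots>x_n>\xi_1>\dots>\xi_n$, its leading term is $\pm x_{t_1}\xi_{t_2}e_{T\setminus\{t_1,t_2\}}$. The leading term of the symbol of $O_\TT$ therefore records the first row of $\TT$ in $x$, the second row in $\xi$, and the remaining entries in $\Lambda$. These symbols are thus linearly independent, and by the dimension count they form a basis of $\mathcal Y$. Induction on the degree shows that the $O_\TT\tilde w$ form a basis of $\mathcal O$.

Let $\mathcal O'$ be the algebra defined by the stated relations. Filter it by the number of factors $O_S$, giving degree $0$ to $\WW$. By \eqref{lin}, elements of $\WW$ can be moved to the right, and the degree one classes of $O_\emptyset$ and $O_i$ vanish. Lemma~\ref{straight}, applied in $\operatorname{gr}\mathcal O'$, shows that the $O_\TT\tilde w$ span $\mathcal O'$. Their images form a basis of $\mathcal O$, so $\mathcal O'\to\mathcal O$ is an isomorphism.
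\end{proof}

\section{The diagonal centralizer in $\osp(1,2)^{\otimes n}$}\label{sec5}

We first remove the Clifford algebra. Let $W$ be $\mathbb Z_2^n$ or $B_n$, with coordinate reflections $R_i$. Put $R=R_1\cdots R_n$, $R_{>i}=R_{i+1}\cdots R_n$ and
\begin{equation}
\hat A_+=\sum_i x_iR_{>i},\qquad\hat A_-=\sum_iD_iR_{>i}.
\end{equation}
With $P_i=R_i$, these give a realization of $\mathcal U_n$ in $\mathcal H$; for $n=3$ it is the one used in \cite{GLV}. Since $[\hat A_+,R_i]=2x_iR_iR_{>i}$, one finds
\begin{equation}\label{Ci}
C_i=\tfrac12\bigl([D_i,x_i]-1\bigr)R_i+\tfrac12\sum_{j\neq i}\operatorname{sgn}(j-i)\,[D_j,x_i]\,R_{>j}R_iR_{>i}.
\end{equation}
Let $\mathcal Z$ be the centralizer of $\hat A_\pm$ in $\mathcal H$, and let $\mathcal Z^0=\mathcal Z\cap\Bbbk W$. An element that commutes with $A_0$ has equal degrees in $x$ and $D$ by \eqref{sl2}, so it commutes with $R$. In particular $\mathcal Z$ commutes with $R$.

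\begin{lemma}\label{untwist}
The $C_\TT$ form a basis of $\mathcal Z$ as a right $\mathcal Z^0$-module, and $\WW\cong\mathcal Z^0\otimes\Cl$. For $W=\mathbb Z_2^n$, we have $\mathcal Z^0=\Bbbk$.
\end{lemma}
\begin{proof}
Let $e_v$ be the decreasing product of the $e_i$ with $v_i=-1$. Put
\[
U=\sum_vE_ve_v,\qquad\Theta(a)=U^{-1}aU,\qquad\eta_i=Re_i,
\]
and let $\eta_S$ be the increasing product of the $\eta_i$, $i\in S$. If $v'$ is $v$ with its $i$th sign changed, then $e_ie_v=v_{i+1}\cdots v_n\,e_{v'}$ and $x_iE_v=E_{v'}x_i$, and similarly for $D_i$. Also $e_v^{-1}e_ie_v=v^{[n]}v_ie_i$. Hence
\[
\Theta(A_\pm)=\hat A_\pm,\qquad\Theta(e_S)=R_S\eta_S .
\]
The parity automorphism of $\mathcal A$ sends $U$ to $RU$. So $\Theta$ preserves parity on the commutant of $A_0$, which it maps onto itself. It follows that $\Theta(\mathcal O)$ is spanned by the elements $a$ of definite parity $|a|$ such that $a\hat A_\pm=(-1)^{|a|}\hat A_\pm a$. The $\eta_i$ anticommute with $\hat A_\pm$ and commute with $\mathcal Z$. Therefore
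\[
\Theta(\mathcal O)=\bigoplus_S\mathcal Z\eta_S\cong\mathcal Z\otimes\Cl,\qquad\Theta(O_S)=C_S\eta_S .
\]
By Theorem~\ref{thmB}, $\WW=\mathcal O\cap(\Bbbk W\otimes\Cl)$, so that $\Theta(\WW)=\bigoplus_S\mathcal Z^0\eta_S$. The $O_\TT$ form a basis of $\mathcal O$ as a right $\WW$-module, and $\Theta(O_\TT)$ is $C_\TT$ times a unit of $\Theta(\WW)$. This gives the first two claims. For $W=\mathbb Z_2^n$, the algebra $\WW$ is generated by the $R_ie_i$, and $\Theta(R_ie_i)=\eta_i$. This gives the last one.
\end{proof}

The algebra $H$ is generated by $A_\pm$, $P$ and the central element $\Gamma$, with $[A_-,A_+]=1+2\Gamma P$. It is thus the rank one Cherednik algebra over $\CC[\Gamma]$. Hence $H^{\otimes n}=\mathcal H$ for $W=\mathbb Z_2^n$ and $\Bbbk=\CC[\kappa_1,\dots,\kappa_n]$, where $\kappa_i$ is the Casimir element of the $i$th factor. The iterated coproduct, defined by $\Delta(A_\pm)=A_\pm\otimes P+1\otimes A_\pm$ and $\Delta(P)=P\otimes P$, sends $A_\pm$ to $\hat A_\pm$ and $P$ to $R$. By \eqref{Ci}, $C_i=\kappa_i$.

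\begin{theorem}\label{thmC}
The centralizer of the diagonal copy of $H$ in $H^{\otimes n}$ has the basis $C_\TT\,C_1^{m_1}\cdots C_n^{m_n}$, $m_i\geq0$. It is generated by the $C_S$. Defining relations are \eqref{main}, $C_\emptyset=-\frac12$, and the centrality of $C_1,\dots,C_n$.
\end{theorem}
\begin{proof}
The basis is given by Lemma~\ref{untwist}. Filter the algebra defined by the stated relations by the number of factors $C_S$ with $|S|\geq2$. Lemma~\ref{straight}, applied in the associated graded algebra, shows that the same monomials span it.
\end{proof}

\section{The hyperoctahedral algebra of arbitrary rank}\label{sec6}

Let $W=B_n$ and $\Bbbk=\CC$. Give the parameter $b$ to the $R_i$, and the parameter $a$ to the transpositions $\pi_{ij}$ and their conjugates. As in \cite{GLV}, consider the involutions
\[
Q_{i,i+1}=\tfrac12(1+R_i+R_{i+1}-R_iR_{i+1})\,\pi_{i,i+1}.
\]
Conjugation by $Q_{i,i+1}$ exchanges $R_i$ with $R_{i+1}$ and sends $x_i$ to $x_{i+1}R_i$. It therefore exchanges the terms $x_iR_{>i}$ and $x_{i+1}R_{>i+1}$ of $\hat A_+$, and it fixes the other terms. The same holds for $\hat A_-$, so $Q_{i,i+1}\in\mathcal Z^0$.

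The homomorphism $\CC B_n\to\CC S_n$ defined by $R_i\mapsto1$ sends $Q_{i,i+1}$ to $\pi_{i,i+1}$. Since $\dim\mathcal Z^0=n!$ by Lemma~\ref{untwist}, it restricts to an isomorphism $\mathcal Z^0\to\CC S_n$. Let $Q_w$ be the preimage of $w\in S_n$, and $Q_{ij}$ that of $\pi_{ij}$.

\begin{theorem}\label{thmD}
For all $n$, $a$ and $b$, the centralizer of $\hat A_\pm$ in the Cherednik algebra of type $B_n$ has the basis $C_\TT Q_w$, $w\in S_n$. It is generated by the $C_S$ and the $Q_w$. Defining relations are \eqref{main}, the group law of $S_n$ for the $Q_w$, and
\begin{equation}\label{Bn}
Q_wC_S=C_{w(S)}Q_w,\qquad C_\emptyset=-\tfrac12,\qquad C_i=b+a\sum_{j\neq i}Q_{ij}.
\end{equation}
\end{theorem}
\begin{proof}
The basis is given by Lemma~\ref{untwist}. The first relation in \eqref{Bn} holds because $Q_w$ commutes with $\hat A_\pm$ and $Q_wR_S=R_{w(S)}Q_w$.

By \eqref{Ci}, $C_i\in\mathcal Z^0$. Under $R_k\mapsto1$, formula \eqref{cher} gives $[D_j,x_i]\mapsto0$ for $j\neq i$, and $[D_i,x_i]\mapsto1+2b+2a\sum_{j\neq i}\pi_{ij}$. This proves the last relation.

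In the algebra defined by the stated relations, the $Q_w$ can be moved to the right, and $C_\emptyset$ and the $C_i$ lie in their span. As in the proof of Theorem~\ref{thmC}, Lemma~\ref{straight} then shows that the $C_\TT Q_w$ span this algebra.
\end{proof}

\section{Conclusion}

The single family \eqref{main} accounts for all the nontrivial universal relations between the centralizing elements, in every rank. In the Clifford, coproduct and hyperoctahedral realizations, it also yields the full centralizer once the one-index elements and the group action are specified.

Two questions are left aside. The Appendix gives a normal form for the elements of $\mathcal G_n$, but not a monomial basis. Also, the conjecture of \cite{CDO} describes the even undeformed algebra as a quotient of the enveloping algebra of $\mathfrak{so}_n$. Theorem~\ref{thmB} uses all the $O_S$ as generators, and we have not translated it into that form.

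\appendix
\section{Completeness of the relations}

We prove Theorem~\ref{thmA}(b). The abstract algebra is first embedded in a quiver algebra with an explicit basis. Its elements are then separated by a family of $\mathcal U_n$-modules.

\subsection*{A basis lemma}
Let $\mathcal F$ be an algebra over a commutative ring $\Bbbk$, with orthogonal idempotents $1_+$ and $1_-$ of sum $1$. Suppose that $\mathcal F$ has a $\Bbbk$-basis $\{1_+,1_-\}\sqcup\mathcal B$ such that each $q\in\mathcal B$ lies in some $1_s\mathcal F1_t$. Put $|q|=1$ if $s\neq t$, and $|q|=2$ if $s=t$.

Consider the quiver with vertex set $V$ and an arrow $q(u,v)$ for each such $q$ and all $u\in V_s$, $v\in V_t$ with $d(u,v)\leq2$. The trivial paths are denoted by $E_v$, and $q(u,v)=E_u\,q(u,v)\,E_v$. Set $q(u,v)=0$ for all other pairs $u,v$. Set $1_s(u,v)=E_u$ if $u=v\in V_s$, and $0$ otherwise. Extend this notation linearly to all $q\in\mathcal F$.

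Let $\mathcal F\langle n\rangle$ be the quotient of the path algebra by the elements
\begin{equation}
\rho(q,q';u,w)=\sum_vq(u,v)\,q'(v,w)-(qq')(u,w).
\end{equation}
We write $q$ for $\sum_{u,v}q(u,v)$. Thus $\mathcal F\langle n\rangle$ is generated by $\mathcal F$ and orthogonal idempotents $E_v$, subject to $\sum_{v\in V_s}E_v=1_s$ and to $E_u\mathcal FE_v=0$ for $d(u,v)\geq3$.

A word in the letters $1,\dots,n$ \emph{joins} $u$ to $w$ if changing the corresponding signs one after the other turns $u$ into $w$. It is \emph{descending} if any two consecutive letters $i,j$ satisfy $i>j$ or $i=j=n$.

Suppose that $m\geq d(u,w)$ and $m\equiv d(u,w)\pmod2$. Then exactly one descending word of length $m$ joins $u$ to $w$. It consists of a string of letters $n$, followed by the $i<n$ with $u_i\neq w_i$ in decreasing order. Every word joining $u$ to $w$ contains these letters $i$. So the descending word is the lexicographically largest word of length $m$ joining $u$ to $w$.

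Label the arrow $q(u,v)$ by the descending word of length $|q|$ joining $u$ to $v$. Label paths by concatenation.

\begin{lemma}\label{basis}
The paths that contain no two-arrow subpath with a descending label form a $\Bbbk$-basis of $\mathcal F\langle n\rangle$.
\end{lemma}
\begin{proof}
Order paths partially by the number of arrows, then by the length of the label, and then lexicographically by the label. This order is compatible with concatenation and has no infinite descending chain.

It suffices to consider $\rho(q,q';u,w)$ for composable $q,q'\in\mathcal B$, with $u,w$ of the matching signs and $d(u,w)\leq|q|+|q'|$. For all other basis elements and vertices it is identically zero. Its two-arrow paths have distinct labels of length $|q|+|q'|$, each joining $u$ to $w$, and the descending word is among them. The leading paths of the relations are therefore the two-arrow paths with a descending label. Each occurs in exactly one relation as the leading path, with coefficient $1$.

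The ambiguities are the three-arrow paths with a descending label. Consider one, going from $u$ to $w$, with arrows of types $q,q',q''$. Associativity in $\mathcal F$ gives the following identity in the path algebra:
\begin{multline*}
\sum_v\rho(q,q';u,v)\,q''(v,w)-\sum_vq(u,v)\,\rho(q',q'';v,w)\\
=\rho(q,q'q'';u,w)-\rho(qq',q'';u,w).
\end{multline*}
In each sum on the left, the nonzero terms have leading paths with distinct labels of length $|q|+|q'|+|q''|$ joining $u$ to $w$. Exactly one term has the ambiguous path as its leading path, and the others have smaller ones. The right side is a combination of relations whose leading paths have two arrows. The ambiguity is thus resolvable relative to the order. The diamond lemma \cite[Theorem 1.2]{Be}, in its form for path algebras, concludes the proof.
\end{proof}

\subsection*{Embedding in a quiver algebra}
Let $\mathcal G'$ be the algebra defined by \eqref{main} and \eqref{triv}. Put $\Bbbk=\CC[\gamma]$ and $\lambda_\pm=\pm\frac12\gamma-\frac14$. By Lemma~\ref{fourier}, with $\gamma=C_{[n]}$, the algebra $\mathcal G'$ is the $\Bbbk$-algebra with generators $c_v$ and relations
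\begin{equation}\label{abs}
\sum_{v\in V_s}c_v=\lambda_s\quad(s=\pm),\qquad c_uc_v=0\quad(d(u,v)\geq3).
\end{equation}

Let $\mathcal F$ have the basis consisting of $1_\pm$ and four elements $q_{st}\in1_s\mathcal F1_t$, with $q_{rs}q_{st}=\lambda_sq_{rt}$. The element $q=\sum_{s,t}q_{st}$ satisfies $q1_sq=\lambda_sq$. Define $\Bbbk$-linear maps $\phi:\mathcal G'\to\mathcal F\langle n\rangle$ and $\psi:\mathcal F\langle n\rangle\to\mathcal G'$ by
\[
\phi(c_{v_1}\cdots c_{v_k})=qE_{v_1}q\cdots qE_{v_k}q,\qquad
\psi(E_{v_0}qE_{v_1}\cdots qE_{v_k})=c_{v_0}\cdots c_{v_k},
\]
for $k\geq0$.

The map $\phi$ respects \eqref{abs} in every position, since $q1_sq=\lambda_sq$ and $E_uqE_v=0$ for $d(u,v)\geq3$. The map $\psi$ is defined on paths. It sends a path multiple of $\rho(q_{rs},q_{st};u,w)$ to a multiple of $c_u(\sum_{v\in V_s}c_v-\lambda_s)c_w=0$. So both maps are well defined.

As $\sum_vc_v=-\frac12$, we have $\psi\phi=\frac14\mathrm{id}$. Hence $\phi$ is injective. By Lemma~\ref{basis}, $\mathcal G'$ is isomorphic to a submodule of a free $\CC[\gamma]$-module, and is therefore free.

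\subsection*{A family of modules}
Let $\mathcal F'$ be the $8$-dimensional $\CC$-algebra generated by $x,y,P$ with
\[
x^2=y^2=0,\qquad\{x,y\}=P^2=1,\qquad\{P,x\}=\{P,y\}=0 .
\]
Put $1_\pm=\frac12(1\pm P)$. A basis consists of $1_\pm$, $y1_+$, $x1_-$ and the matrix units
\[
m_{++}=yx1_+,\qquad m_{-+}=x1_+,\qquad m_{+-}=y1_-,\qquad m_{--}=xy1_- .
\]
The algebra $\mathcal K=\mathcal F'\langle n\rangle$ is $\mathbb Z$-graded by $\deg x=1$, $\deg y=-1$ and $\deg E_v=0$.

\begin{lemma}\label{module}
Let $N=\bigoplus N_k$ be a graded $\mathcal K$-module with degree operator $K$. Let $\mu\in\CC$ and $\theta=z\partial_z$. The formulas
\begin{gather*}
A_+=x+yz,\qquad A_-=2x\partial_z+2y(\theta+K+\mu-1),\\
A_0=2\theta+K+\mu,\qquad P_i=\sum_vv_iE_v
\end{gather*}
make $N[z]$ a $\mathcal U_n$-module. If $w\in N_0$ satisfies $yw=0$, $fw\in N_0$ and $fxw\in N_1$, then
\begin{equation}\label{act}
C(f)w=\tfrac{\mu-1}2\,yxfw-\tfrac\mu2\,yfxw .
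\end{equation}
\end{lemma}
\begin{proof}
Using $Kx=x(K+1)$ and $Ky=y(K-1)$, one computes
\begin{gather*}
A_+^2=z,\qquad A_-^2=4(\theta+K+\mu)\partial_z,\\
A_+A_-=2xy(\theta+K+\mu-1)+2yx\,\theta,\\
A_-A_+=2xy(\theta+1)+2yx(\theta+K+\mu).
\end{gather*}
So $\{A_+,A_-\}=2A_0$, and clearly $[A_0,A_\pm]=\pm A_\pm$. The $P_i$ commute with $A_0$ and $A_\pm^2$. Since $E_uA_\pm E_v=0$ unless $d(u,v)=1$, the remaining relations hold by \eqref{edge}.

Finally, $A_-w=0$ and $A_+w=xw$. Thus
\[
C(f)w=\tfrac14\bigl(A_-A_+fw-A_-fxw\bigr)-\tfrac12fw .
\]
Here $A_-A_+$ acts on $N_0$ as $2+2(\mu-1)yx$, and $A_-$ acts on $N_1$ as $2\mu y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(b)]
By part (a) there is a surjection $\mathcal G'\to\mathcal G_n$. We must show that it is injective.

Fix $\mu\neq0,1$ and specialize $\gamma=\mu-\frac12$. Then $\lambda_+=\frac{\mu-1}2$ and $\lambda_-=-\frac\mu2$ are nonzero. The assignment $q_{st}\mapsto\lambda_sm_{st}$ maps the specialization of $\mathcal F$ into $\mathcal F'$, and it sends basis elements to nonzero multiples of distinct basis elements. By Lemma~\ref{basis}, it embeds the specialization of $\mathcal F\langle n\rangle$ in $\mathcal K$. Let $\phi_\mu(g)\in\mathcal K$ be the resulting image of $\phi(g)$, for $g\in\mathcal G'$.

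Apply Lemma~\ref{module} to $N=\mathcal K$. For $w\in m_{++}\mathcal K_0$ we have $yw=0$ and $1_+w=w$. So \eqref{act} gives
\[
c_v\cdot w=\lambda_s\,m_{+s}E_vm_{s+}\,w\qquad(v\in V_s),
\]
which again lies in $m_{++}\mathcal K_0$. If $g=c_{v_1}\cdots c_{v_k}$ with $v_r\in V_{s_r}$, it follows that
\[
g\cdot m_{++}=m_{+s_1}E_{v_1}q_{s_1s_2}E_{v_2}\cdots E_{v_k}q_{s_k+}.
\]
Consequently, for all $g\in\mathcal G'$,
\[
\phi_\mu(g)=\sum_{r,t=\pm}\lambda_r\,m_{r+}\,(g\cdot m_{++})\,m_{+t}.
\]

Suppose that $g$ maps to zero in $\mathcal U_n$. Then $\phi_\mu(g)=0$ for every $\mu\neq0,1$. The coordinates of $\phi(g)$ in the basis of Lemma~\ref{basis} are thus polynomials in $\gamma$ with infinitely many zeros. So $\phi(g)=0$, and hence $g=0$. Freeness over $\CC[\Gamma]$ was established above.
\end{proof}

The same modules show that the $C_S$ do not generate the centralizer in $\mathcal U_n$.

\begin{proposition}\label{bigger}
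For $n\geq2$, the centralizing element $C(P_1C_1P_1)$ does not lie in $\mathcal G_n$.
\end{proposition}
\begin{proof}
Take $N_{-1}=N_1=\CC^2$ and $N_0=\CC^2\oplus\CC^2$. Let $x$ act by $a\mapsto(a,0)$ on $N_{-1}$ and by $(a,b)\mapsto b$ on $N_0$. Let $y$ act by $b\mapsto(0,b)$ on $N_1$ and by $(a,b)\mapsto a$ on $N_0$. Let $P_1$ be $\sigma=\operatorname{diag}(1,-1)$ on $N_{-1}$, the exchange of the two summands on $N_0$, and the identity on $N_1$. Put $P=(-1)^K$, $P_2=PP_1$, and $P_i=1$ for $i>2$. The nonzero $E_v$ belong to a single two-dimensional face of the cube, so $N$ is a graded $\mathcal K$-module. Fix $\mu\neq1,2$.

By \eqref{act}, every $C_S$ acts as a scalar on $M=\{(0,b)\}\subset N_0$. The same formula, with the grading shifted and $\mu$ replaced by $\mu-1$, shows that $C_1$ acts on $N_{-1}$ as $\frac{\mu-2}2\sigma$. Since $C_1$ commutes with $A_+$, the element $f=P_1C_1P_1$ acts on $M$ as $\frac{\mu-2}2\sigma$ and on $N_1$ as a scalar. By \eqref{act} again, $C(f)$ acts on $M$ as $\frac14(\mu-1)(\mu-2)\sigma$ plus a scalar. Hence $C(f)\notin\mathcal G_n$.
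\end{proof}

\end{document}
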